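\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\def\cal{\mathcal}
\def\id{\mathrm{id}}
\def\bla#1{$(${\it #1\/{}}$)$}
\def\cl#1{\langle #1\rangle}
\begin{document}
\title[Frames and the Borsuk-Ulam problem]{QUANTUM FRAMES AND THE BORSUK-ULAM PROBL\-EM\\ FOR GROUPS WITHOUT CHARACTERS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The noncommutative Borsuk-Ulam problem of Baum, D\k{a}browski and Hajac is solved, in the negative, for all compact quantum groups whose C*-algebra has no characters. Every such group acts freely on a unital C*-algebra which maps equivariantly into its own join with the group. The bundle is obtained from covariant orthonormal frames of a fixed size, constructed on all iterated joins at once. It follows that the reduced form of a compact matrix quantum group with a non-trivial classical part satisfies the Borsuk-Ulam theorem if and only if the group is coamenable.
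\end{abstract}
\maketitle

\section{Introduction}

The classical Borsuk-Ulam theorem is a statement about principal bundles. A sphere is a principal $\mathbb Z/2$-bundle, its join with the structure group is the next sphere, and the join cannot be mapped equivariantly back to the original bundle.

This formulation makes sense for quantum groups. Let $G$ be a compact quantum group, represented by a C*-algebra $H$ with coproduct $\phi$, and let $F\colon B\to B\otimes H$ be an action on a unital C*-algebra. The equivariant join is
$$B\circledast H=\bigl\{f\in C([0,1],B\otimes H)\ \big|\ f(0)\in 1\otimes H,\ f(1)\in F(B)\bigr\},$$
with the action $\id\otimes\phi$. We say that $H$ has the {\it Borsuk-Ulam property} if for no free action there is an equivariant unital *-homomorphism $B\to B\circledast H$. Baum, D\k{a}browski and Hajac conjectured \cite{bdh} that every non-trivial compact quantum group has this property. This is their conjecture of type~1.

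The known results depend on classical points of $G$, that is, on characters of $H$. The property holds if $H$ has a non-trivial character of finite order \cite{p,dhn}. Chirvasitu and A.~D\k{a}browski \cite{cd} recently showed that it fails for certain torsion-free compact abelian groups. For duals of certain perfect groups, Chirvasitu and Passer \cite{cp} constructed covariant unitaries on each finite iterated join, which shows that the usual index arguments cannot apply. The case when $H$ has no characters was singled out by L.~D\k{a}browski, Hajac and Neshveyev \cite{dhn}, who verified the conjecture for $B=H=C^*_r(\mathbb F_n)$. This case contains the reduced forms of all non-coamenable compact quantum groups.

In this paper we are going to settle it completely. We shall prove that {\it no compact quantum group without characters has the Borsuk-Ulam property} (Theorem~\ref{thm:main}). Consequently, {\it the reduced form of a compact matrix quantum group with a non-trivial classical part has the property if and only if it is coamenable} (Theorem~\ref{thm:amen}).

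Our setting formally resembles the theory of frame structures of {\DJ}ur{\dj}evi\'c \cite{d}. There a quantum principal bundle is handled through covariant multiplets, and its geometry is encoded in a covariant antiderivation with values in a cross product of the bundle algebra. The fiber of the join is a cross product of the same kind, and we work with a covariant path of homomorphisms into it. Such a path exists tautologically on an algebra of functions on the infinite join. The whole problem is then to show that this algebra is a principal bundle, by exhibiting orthonormal covariant multiplets in it.

This reduction is carried out in Sections~2 and~3. Section~4 deals with tensor powers of C*-algebras without characters. In Section~5 we distribute commuting algebras of this kind continuously over the infinite join. They are used in Section~6 to fit a partition of unity with arbitrarily many members into a column of fixed size, which gives the frames. Section~7 contains applications and remarks.

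\section{Frames And The Infinite Join}

We follow the conventions of \cite{dhn}. Thus $\phi$ is injective, and $\otimes$ is the minimal tensor product. An action is an injective coassociative unital *-homomorphism $F$ such that $F(B)(1\otimes H)$ is linearly dense in $B\otimes H$. It is free if $(B\otimes1)F(B)$ is linearly dense too. The matrix elements of finite-dimensional unitary representations span a dense Hopf *-algebra $\cal A\subseteq H$, with counit $\epsilon$ and antipode $\kappa$ \cite{w}.

Let us put $h\circ c=\kappa(c^{(1)})hc^{(2)}$. If $F(b)=\sum_kb_k\otimes c_k$ with $c_k\in\cal A$, then
$$(1\otimes h)F(b)=\sum_kF(b_k)\bigl(1\otimes(h\circ c_k)\bigr).$$
So the two ends of the join obey the cross product relation of \cite[Section~2]{d}, with $\cal A$ in the place of the algebra of coordinate forms.

\begin{defn}
Let $u\in M_d(\cal A)$ be a unitary representation. A {\it $u$-frame} in $B$ is a finite matrix $\psi$ over $B$, with $d$ columns, satisfying
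$$\psi^*\psi=I\qquad F(\psi_{\alpha j})=\sum_i\psi_{\alpha i}\otimes u_{ij}.$$
\end{defn}

For a $u$-frame we have $\sum_\alpha(\psi_{\alpha i}^*\otimes1)F(\psi_{\alpha j})=1\otimes u_{ij}$. Hence an action which admits $u$-frames for all $u$ is free.

Let us consider the infinite tensor power $H_\infty=\cdots\otimes H\otimes H$. Its factors will be called {\it legs}, and numbered $0,1,2,\dots$ from the right. Splitting off the leg $0$ identifies $H_\infty$ with $H_\infty\otimes H$. A {\it slice} of an element is the result of applying a bounded functional to this leg. Let $\phi_l$ be the endomorphism of $H_\infty$ which applies $\phi$ to the leg $l$. For $0\le i<j$, let $\rho_{ij}\colon H\to H_\infty$ be the iterated coproduct, placed on the legs $j-1,\dots,i$. Then
\begin{equation}\label{cocycle}
\rho_{0n}(u)=\rho_{an}(u)\rho_{0a}(u)\qquad(0<a<n).
\end{equation}

\begin{defn}
A bounded $H_\infty$-valued function of variables $t_1,t_2,\dots\in[0,1]$ is {\it tame} if

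\bla{i} for each $l\ge1$ it is continuous in $t_l$, uniformly with respect to all variables;

\bla{ii} for each $l\ge0$ there is a finite-dimensional subspace $C_l\subseteq\cal A$ such that all values belong to $\cdots\otimes H\otimes C_l\otimes H^{\otimes l}$.
\end{defn}

No uniformity in $l$ is required. Let $\Omega$ be the set of sequences $t\in[0,1]^{\mathbb N}$ with at least one vanishing entry. Let $\cal B$ be the unital *-algebra of tame functions $f$ on $\Omega$ such that, for each $i\ge1$,

\smallskip
\bla{a} if $t_i=0$, then $f(t)$ lies on the legs $<i$ and is independent of $t_{i+1},t_{i+2},\dots$;

\bla{b} if $t_i=1$, then $f(t)\in\phi_{i-1}(H_\infty)$.

\smallskip\noindent
These are the boundary conditions of the iterated joins (compare \cite{cp}). From now on $B$ denotes the completion of $\cal B$ in the supremum norm. We regard $B\otimes H$ as an algebra of functions $\Omega\to H_\infty\otimes H=H_\infty$.

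\begin{pro}\label{pro:join}
The formulas
$$F(f)(t)=\phi_0f(t)\qquad\Phi_s(f)(t)=f(s,t_1,t_2,\dots)$$
define an action $F$ on $B$ and an equivariant unital *-homomorphism $\Phi\colon B\to B\circledast H$.
\end{pro}

\begin{proof}
Let $f\in\cal B$. We may assume that $C_0$ is a subcoalgebra. The slices of $F(f)$ and $\Phi_s(f)$ are tame and satisfy \bla{a} and \bla{b}. For $F(f)$ and $i=1$, condition \bla{b} uses the coassociativity $\phi_0\phi_0=\phi_1\phi_0$. Hence $F(f)$ and $\Phi_s(f)$ belong to $\cal B\otimes C_0$.

Thus $\cal B$ is an $\cal A$-comodule algebra, which gives the density condition. The map $F$ is isometric because $\phi$ is injective, so it extends to an action on $B$.

The maps $\Phi_s$ are contractive *-homomorphisms with $(\id\otimes\phi)\Phi_s=(\Phi_s\otimes\id)F$. The path $\Phi_s(f)$ is continuous by tameness, and $\Phi_0(f)\in1\otimes H$ by \bla{a}. By \bla{b} we have $\phi_0\Phi_1(f)=\phi_1\Phi_1(f)$. Applying $\epsilon$ to the leg $0$ gives $\Phi_1(f)=F(f')$, where $f'=(\id\otimes\epsilon)\Phi_1(f)\in\cal B$.
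\end{proof}

So far $G$ was arbitrary. It remains to construct frames in $B$ when $H$ has no characters.

\section{Tame Fields}

It is convenient to change the variables. We shall write $\cl x=\min(1,\max(0,x))$ for real $x$. A {\it configuration} is a finitely supported sequence $g=(g_1,g_2,\dots)$ in $[0,1]$. We put $|g|=\sum_ig_i$, and denote by $g|a$ the configuration obtained by replacing all $g_i$ with $i>a$ by zero.

Let $H(g)\subseteq H_\infty$ be the unital C*-algebra generated by all $\rho_{ij}(H)$ with $1\le i<j$ and $g_ig_j>0$. If the supports of $g$ and $g'$ lie in disjoint intervals, then $H(g)$ and $H(g')$ commute. Adjoining all $\rho_{0j}(H)$ with $g_j>0$ we obtain a C*-algebra $H^+(g)$.

A {\it field} is a bounded function on configurations with $f(g)\in H(g)$. For an {\it extended field} we require $f(g)\in H^+(g)$. Let $\cal M_l$ be the C*-algebra of fields independent of $g_1,\dots,g_l$. Their values lie on the legs $>l$. Let $\cal E_l\subseteq\cal M_l$ be the closure of the *-algebra of its tame elements.

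\begin{lem}\label{lem:frame}
Let $f$ be a finite matrix whose entries are uniform limits of tame extended fields, with $\phi_0f_{\alpha j}=\sum_if_{\alpha i}\otimes u_{ij}$. Let us assume that
\begin{equation}\label{adapted}
g_a=1\quad\Longrightarrow\quad f(g)=f(g|a),\quad f(g)^*f(g)=I.
\end{equation}
Then $B$ contains a $u$-frame.
\end{lem}

\begin{proof}
For $t\in\Omega$ let us put $g_i(t)=\cl{2-2t_i}$ and $w_a(t)=(1-\cl{2t_a})\prod_{i<a}\cl{2t_i}$. The numbers $w_a(t)$ form a finitely supported probability vector, whose $\ell^1$-variation is at most four times the variation of any single $t_i$. For an extended field $e$ we define
$$\widehat e(t)=\sum_aw_a(t)\,e\bigl(g(t)|a\bigr).$$
If $t_i=0$ then $w_a=0$ for $a>i$, which gives \bla{a}. If $t_i=1$ then $g_i=0$, and every generator of $H^+(g|a)$ occupies both of the legs $i,i-1$ or neither. This gives \bla{b}. The contraction $e\mapsto\widehat e$ preserves tameness, so $\widehat f$ is a covariant matrix over $B$.

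If $w_a(t)>0$ then $g_a(t)=1$. By \eqref{adapted}, all values of $f$ which contribute to $\widehat f(t)$ are equal to the same isometry.
\end{proof}

Our fields will be defined by infinite recursions, in which the deep stages do not involve the first variables. For a fixed $u$, let $\cal L_l$ be the Banach space of extended fields which are independent of $g_1,\dots,g_l$ and whose legs $0,\dots,l$ lie in the span of the $u_{ij}$. We have $\cal L_{l+1}\subseteq\cal L_l$ and $\cal M_l\cal L_l\subseteq\cal L_l$.

\begin{lem}\label{lem:closure}
\bla{i} Let $\cal F_l\subseteq\cal M_l$, where $l\ge n$, be sets such that $\cal F_l$ is contained in the C*-algebra generated by $\cal E_l$ and $\cal F_{l+1}$. Then $\cal F_n\subseteq\cal E_n$.

\smallskip
\bla{ii} Let $f^l$, where $l\ge0$, be finite columns over $\cal L_l$ with $f^l=v^l+E^lf^{l+1}$. Here $E^l$ is a matrix over $\cal E_l$, and the entries of $v^l$ are limits of tame elements of $\cal L_l$. Then the entries of $f^0$ are limits of tame extended fields.
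\end{lem}

\begin{proof}
Let us fix $f^n\in\cal F_n$ and $\delta_n>0$. Suppose that a finite tuple $f^l$ in $\cal F_l$ and $\delta_l>0$ have been chosen. We choose a finite tuple $f^{l+1}$ in $\cal F_{l+1}$, and a tuple $Q_l$ of noncommutative *-polynomials with tame coefficients from $\cal M_l$, so that $\|Q_l(f^{l+1})-f^l\|<\delta_l/2$. Then we choose $\delta_{l+1}$ so small that the closed $\delta_{l+1}$-ball about $f^{l+1}$ is mapped by $Q_l$ into the $\delta_l$-ball about $f^l$, and by each $Q_j\circ\dots\circ Q_l$ into a set of diameter $<2^{-l}$.

These images are nested, so the limits $\tilde f^j=\lim_lQ_j\circ\dots\circ Q_l(f^{l+1})$ exist in $\cal M_j$. They satisfy $\tilde f^j=Q_j(\tilde f^{j+1})$ and $\|\tilde f^n-f^n\|\le\delta_n$. For every $l$, the field $\tilde f^n$ is a polynomial in tame fields and elements of $\cal M_l$. Hence it satisfies both tameness conditions at $l$. This proves \bla{i}.

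The proof of \bla{ii} is the same, with $\cal L_l$ instead of $\cal M_l$ and with affine maps $Q_l(f)=\tilde v^l+\tilde E^lf$, where $\tilde v^l$ and $\tilde E^l$ are tame approximations.
\end{proof}

\section{Algebras Without Characters}

All C*-algebras in this section are unital. Families of elements are said to commute if the C*-algebras which they generate commute. An element is {\it full} if it lies in no proper ideal. We denote by $A^{[K]}$ the $K$-th maximal tensor power of $A$, and by $a^{(k)}$ the element $a$ placed in the $k$-th factor.

For an element $x$ with $x^2=0$ we put
$$r(x)=x^*x+xx^*.$$
Let $x=w|x|$ be the polar decomposition in the bidual. If $\chi\ge0$ is continuous and $\chi(0)=0$, then $w\chi(x^*x)^{1/2}\in C^*(x)$ has square zero, and $r$ takes on it the value $\chi(r(x))$. We shall call this operation {\it rescaling}.

The following is a form of the Jordan-Wigner transformation \cite{jw}. A related way of merging commuting order zero maps appears in \cite{kr1}. Let us fix $\delta>0$. We denote by $x^\flat$ the rescaling by $\chi(s)=(s-\delta)_+$, and put $P(x)=\cl{x^*x/\delta}$.

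\begin{lem}\label{lem:jw}
Let $x_1,\dots,x_n$ be commuting square-zero elements. Let $\lambda_j\in\mathbb C$ and $\theta_{jq}\in\mathbb R$, with $\theta_{jq}=1$ whenever $q<j$ and $\lambda_q\lambda_j\ne0$. Then
$$X=\sum_j\lambda_j\exp\Bigl(i\pi\sum_{q<j}\theta_{jq}P(x_q)\Bigr)x_j^\flat$$
has square zero, and $r(X)=\sum_j|\lambda_j|^2(r(x_j)-\delta)_+$.
\end{lem}

\begin{proof}
We have $P(x)x^\flat=0$ and $x^\flat P(x)=x^\flat$. Hence $x^\flat$ anticommutes with $\exp(\pm i\pi P(x))$. It follows that each summand of $X$ anticommutes with the other summands and with their adjoints. All mixed terms in $X^2$ and $r(X)$ cancel.
\end{proof}

\begin{defn}
A positive element $z$ is {\it $m$-thin} if there are elements $w_1,\dots,w_{2^m}$ with $w_\alpha^*w_\beta=\delta_{\alpha\beta}z$.
\end{defn}

If $x^2=0$ then $x^*x$ is $1$-thin, as shown by $|x|$ and $x$. A tensor product of an $m$-thin and an $m'$-thin element is $(m+m')$-thin. Multiplying the polar parts by $z'^{1/2}$, we see that thinness passes from $z$ to every positive $z'$ in the hereditary subalgebra generated by $z$. The same holds for the property of being $v^*v$ with $v^2=0$.

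\begin{pro}\label{pro:two}
Let $A$ be a C*-algebra without characters.

\smallskip
\bla{i} There are finitely many square-zero contractions $a_\alpha\in A$ with $\sum_\alpha r(a_\alpha)\ge1$.

\smallskip
\bla{ii} There are $K=K(A)$ and square-zero contractions $x,v\in A^{[K]}$ such that
\begin{equation}\label{pair}
r(x)+v^*v=1.
\end{equation}
\end{pro}

Part \bla{i} is known \cite{kr2}. For minimal tensor powers of separable algebras, \bla{ii} also follows from the recent solution \cite{oa} of a problem of Dadarlat and Toms \cite{dt}. We include a direct proof, so that nothing below depends on \cite{oa}.

\begin{proof}
\bla{i} The left ideal generated by the square-zero elements is invariant under unitary conjugation, and so it is two-sided. Suppose that it lies in a maximal ideal. In the simple quotient we have $\chi(h)b\chi'(h)=0$ for all $b$, all $h=h^*$ and all functions with $\chi\chi'=0$. So every hermitian element has a one-point spectrum, and the quotient is $\mathbb C$, which is excluded. Therefore some finite sum $\sum a_\alpha^*a_\alpha$ with $a_\alpha^2=0$ is invertible. It remains to normalize and repeat the $a_\alpha$.

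\bla{ii} For every $n$ there are $K$ and labels $\alpha_{kl},\beta_{kl}\in\{1,\dots,n\}$, where $1\le k<l\le K$, such that every word $\sigma\in\{1,\dots,n\}^K$ has $(\sigma_k,\sigma_l)=(\alpha_{kl},\beta_{kl})$ for some pair. Indeed, random labels fail with probability at most $n^K(1-n^{-2})^{K(K-1)/2}$. Let $q_1,\dots,q_n\ge0$ have an invertible sum $q$. Expanding $q^{\otimes K}$ over the words, we find
\begin{equation}\label{labels}
q^{\otimes K}\le\|q\|^{K-2}\sum_{k<l}q_{\alpha_{kl}}^{(k)}q_{\beta_{kl}}^{(l)},
\end{equation}
so the last sum is invertible. We now pass several times to a higher tensor power.

At first, let $s_\alpha=a_\alpha+a_\alpha^*$ and $h=\sum_{k<l}s^{(k)}_{\alpha_{kl}}s^{(l)}_{\beta_{kl}}$. For $\alpha=\alpha_{kl}$ and $\beta=\beta_{kl}$,
$$\bigl[[h,a_\alpha^{(k)}],a_\beta^{(l)}\bigr]=[a_\alpha^*,a_\alpha]^{(k)}[a_\beta^*,a_\beta]^{(l)}.$$
Since $[a_\alpha^*,a_\alpha]^2=r(a_\alpha)^2$, the sum of the squares of these elements is invertible by \eqref{labels}. So the distance from $h$ to the scalars is bounded below, uniformly over all non-zero quotients. After multiplying $h$ by a constant, the diameter of its spectrum in every such quotient lies in $[\gamma,1]$, where $\gamma>0$.

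Next, let $h'=h^{(1)}+\dots+h^{(m)}$ with $m\gamma\ge10$. In a simple quotient, a product of non-zero elements from the images of different factors is non-zero, by primeness. Hence the spectrum of $h'$ there is the sum of the spectra of the $h^{(k)}$. It contains an increasing chain with steps at most $1$ and total length at least $10>3\pi$. Therefore the positive and negative parts of $\sin h'$ are both full.

Now let $a,b\ge0$ be any orthogonal elements with $b$ full, and $\sum_\alpha d_\alpha^*b^2d_\alpha=1$. Let us consider
\begin{equation}\label{cover}
y=\sum_{k<l}(bd_{\alpha_{kl}})^{(k)}(bd_{\beta_{kl}})^{(l)}\,a^{\otimes K}.
\end{equation}
Because $ab=0$, we have $y^2=0$, and the summands have orthogonal ranges. By \eqref{labels}, the element $y^*y$ dominates a positive multiple of $(a^2)^{\otimes K}$. Applied to the two parts of $\sin h'$, this gives a full square-zero element $e$.

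Finally, let us choose $\delta>0$ so that $b=(e^*e-2\delta)_+$ is full, and apply \eqref{cover} with $a=(2\delta-e^*e)_+$. In the same tensor power, Lemma~\ref{lem:jw} and a rescaling give a square-zero $x$ with
$$r(x)=\Bigl\langle\delta^{-1}\sum_k(r(e)^{(k)}-\delta)_+\Bigr\rangle.$$
As a function of the commuting elements $(e^*e)^{(k)}$ and $(ee^*)^{(k)}$, the element $1-r(x)$ vanishes wherever $a^{\otimes K}$ does. So it lies in the hereditary subalgebra generated by $y^*y$, and it equals $v^*v$ with $v^2=0$.
\end{proof}

The next lemma describes a continuous choice between stopping at one of $J$ places and going on. It is essential that the number of tensor factors is much smaller than $J$.

\begin{lem}\label{lem:switch}
Let $A$ have no characters. There are a finite set $\cal I$ and a constant $C$ with the following property. For all $J,n\ge1$ there exist $R\le C\log^2(2Jn)$, elements $e_\beta\in A^{[R]}$ for $\beta\in\cal I$, and continuous $A^{[R]}$-valued functions
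$$c\ge0,\quad M_s\ge0,\quad\zeta_s\ge0,\quad Z_{s\alpha}\qquad(1\le s\le J,\ 1\le\alpha\le n)$$
of $y\in[0,1]^J$, such that:

\smallskip
\bla{i} The $e_\beta$ commute with $c$, and $\sum_\beta e_\beta^*e_\beta=1$, $Z_{s\alpha}^*e_\beta=0$, $M_sc=0$.

\smallskip
\bla{ii} We have $M_sM_{s'}=0$ for $s\ne s'$, and
$$Z_{s\alpha}^*Z_{s'\alpha'}=\delta_{ss'}\delta_{\alpha\alpha'}\zeta_s\qquad c^2+\sum_s(M_s^2+\zeta_s)=1.$$

\bla{iii} The functions $M_s$ and $Z_{s\alpha}$ depend only on $y_1,\dots,y_s$. They vanish if $y_s=0$, and also if $y_{s'}=1$ for some $s'<s$. If some $y_s=1$ then $c=0$.
\end{lem}

\begin{proof}
Let $x,v\in A^{[K]}$ satisfy \eqref{pair}, and let $m\ge1$. In $A^{[Km]}$, Lemma~\ref{lem:jw} gives a square-zero $X$ with $r(X)=\cl{2\sum_j(r(x)^{(j)}-\frac12)_+}$. The element $1-r(X)$ is in the hereditary subalgebra generated by $(v^*v)^{\otimes m}$, so it is $m$-thin.

Let $X_1,\dots,X_m$ be its copies in $A^{[Km^2]}$. Let $p_1,\dots,p_{2^m}$ be all products whose $j$-th factor is $X_j^*X_j$ or $X_jX_j^*$, and let $z_j=(1-r(X_j))\prod_{i<j}r(X_i)$. We call the $p_i$ and $z_j$ {\it pieces}. They are $m$-thin, their sum is $1$, and the $p_i$ are mutually orthogonal.

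Let us attach the interval $[i,i+1]$ to $p_i$, and $[0,1]$ to every $z_j$. We put
$$\xi_0=0,\qquad\xi_s=(2^m+1)\max(y_1,\dots,y_s),\qquad\xi_{J+1}=2^m+1.$$
For a piece $q$, let $\pi_s(q)$ be the length of the intersection of its interval with $[\xi_{s-1},\xi_s]$. With $\lambda_{si}=\cl{i-\xi_{s-1}}$ and $\lambda'_{si}=\cl{\xi_s-i-1}$, we define
\begin{gather*}
c^2=\sum_q\pi_{J+1}(q)q\qquad M_s^2=\sum_i\lambda_{si}\lambda'_{si}p_i\\
\zeta_s=\sum_i\pi_s(p_i)(1-\lambda_{si})p_i+\sum_i\pi_s(p_i)\lambda_{si}(1-\lambda'_{si})p_i+\sum_j\pi_s(z_j)z_j.
\end{gather*}
If $\lambda_{si}\lambda'_{si}>0$, then $\pi_s(p_i)=1$ and all $\pi_{J+1}(z_j)$ vanish. This gives the orthogonality relations for $M_s$, and $M_s^2+\zeta_s=\sum_q\pi_s(q)q$.

The non-zero terms of the first sum in $\zeta_s$ have $|i-\xi_{s-1}|<1$, and those of the second have $\xi_s-2<i<\xi_s$. Splitting both sums by the parity of $i$, we divide the terms of $\zeta_s$ into $m+4$ classes. At every $y$, each class has at most one non-zero term.

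The elements $b_0=x^*x$ and $b_1=xx^*$ are orthogonal. They are full, since in a quotient where $x=0$ we have $v^*v=1$ and $v^2=0$. So there is a set $\cal I$ with $2^\nu$ elements such that $\sum_{\beta\in\cal I}d_{i\beta}^*b_i^2d_{i\beta}=1$ for $i=0,1$. Let $\ell=\lceil\log_2J(m+4)\rceil$. We adjoin $\ell+1$ further copies of $A^{[K]}$, and put $e_\beta=b_0d_{0\beta}$ in the first of them.

Let us label the $J(m+4)$ classes by distinct words $\iota\in\{0,1\}^{\ell+1}$ beginning with $1$. For $\gamma\in\cal I^{\ell+1}$ let $v_{\iota\gamma}=\bigotimes_jb_{\iota_j}d_{\iota_j\gamma_j}$, placed in the new copies. Then $\sum_\gamma v_{\iota\gamma}^*v_{\iota\gamma}=1$ and $v_{\iota\gamma}^*e_\beta=0$, and $v_{\iota\gamma}^*v_{\iota'\gamma'}=0$ for $\iota\ne\iota'$.

We can choose $m=O(\log2Jn)$ so that $2^m\ge n2^{\nu(\ell+1)}$. By thinness, for every piece $q$ there are elements $w^q_{\alpha\gamma}\in A^{[Km^2]}$ with $(w^q_{\alpha\gamma})^*w^q_{\alpha'\gamma'}=\delta_{\alpha\alpha'}\delta_{\gamma\gamma'}q$. To a term $\tau q$ of $\zeta_s$ in the class $\iota$ we associate $\sqrt\tau\sum_\gamma w^q_{\alpha\gamma}v_{\iota\gamma}$. Let $Z_{s\alpha}$ be the sum of these elements. Then \bla{i} and \bla{ii} hold, with $R=K(m^2+\ell+1)$. Property \bla{iii} follows from the definition of the $\xi_s$.
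\end{proof}

\section{Fields Of Commuting Systems}

From now on we assume that $H$ has no characters.

\begin{defn}
A {\it $k$-system} is a $k$-tuple $Y=(x_\alpha)$ of square-zero contractions. Its {\it strength} is $r(Y)=\sum_\alpha r(x_\alpha)$. It is {\it non-degenerate} if $r(Y)\ge1/40$.
\end{defn}

Let $\widetilde D_k$ be the universal unital C*-algebra of a $k$-system, and $D_k$ its quotient which is universal for a non-degenerate one. The algebra $D_k$ has no characters. We shall always choose lifts of elements of $D_k^{[K]}$ to $\widetilde D_k^{[K]}$, and similarly for continuous functions. They can then be evaluated on arbitrary $K$ commuting $k$-systems, and their relations hold when these systems are non-degenerate.

In particular, let $K_k=K(D_k)$, and let $Q_k$ be a lift of the pair \eqref{pair}. It turns $K_k$ commuting non-degenerate $k$-systems into a $2$-system of strength $\ge1$.

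We shall repeatedly use an elementary fact. Consider the successive partial sums of numbers from $[0,1]$. The terms whose partial sums fall in an interval of length $\Lambda$ add up to at most $\Lambda+1$. If the interval is closed and the partial sums traverse it, these terms add up to at least $\Lambda-1$.

Let $Y^j=(x_{j\alpha})$, where $j\ge n$, be commuting $k$-systems. Let $\mu_j\in[0,1]$ be a finitely supported sequence such that $r(Y^j)\ge1/4$ whenever $\mu_j>0$. We put $m_j=\mu_n+\dots+\mu_j$ and $\theta(s)=\cl{6-s}$, and take $\delta=1/(8k)$ in Lemma~\ref{lem:jw}. For a continuous function $\chi$ let
\begin{equation}\label{gamma}
\Gamma^n_\alpha[\chi]=\sum_{j\ge n}\sqrt{\mu_j}\,\chi(m_j)\exp\Bigl(i\pi\sum_{n\le q<j}\theta(m_j-m_q)P(x_{q\alpha})\Bigr)x_{j\alpha}^\flat.
\end{equation}
If the support of $\chi$ has diameter at most $5$, then Lemma~\ref{lem:jw} applies, and
\begin{equation}\label{car}
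\|\Gamma_\alpha^n[\chi]\|^2\le\sum_j\mu_j|\chi(m_j)|^2\le6\|\chi\|_\infty^2.
\end{equation}
For $x\ge0$ we define the {\it window} $W^{n,x}=(\Gamma^n_\alpha[\chi_x])_\alpha$, where
$$\chi_x(s)=5^{-1/2}\cl{s-x-6}\cl{x+10-s}.$$

\begin{lem}\label{lem:window}
The window $W^{n,x}$ is a $k$-system, and it is non-degenerate if $\sum_{j\ge n}\mu_j\ge x+10$. If $n\le n'$ and $x+10\le x'$, then $W^{n,x}$ and $W^{n',x'}$ commute.
\end{lem}

\begin{proof}
The sum $\sum_j\mu_j\chi_x(m_j)^2$ is at most $1$, and under the stated assumption it is at least $1/5$. If $\mu_j>0$ then $\sum_\alpha(r(x_{j\alpha})-\delta)_+\ge1/8$. So the first assertion follows from Lemma~\ref{lem:jw}.

The window $W^{n,x}$ involves only those $Y^j$ for which $x<m_j<x+10$. Increasing $n$ can only decrease $m_j$, so the two windows involve different $Y^j$.
\end{proof}

We pass to the construction of systems of fields. Let us fix a Lipschitz function $\eta\colon\mathbb R\to[0,1]$ which equals $1$ on $[-\frac18,\frac18]$ and vanishes outside $(-\frac14,\frac14)$. The points of $\frac14\mathbb Z$ will be called {\it sites}. We put $s_i(g)=\sum_{j\ge i}g_j$.

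\begin{lem}\label{lem:dense}
For every integer $\lambda\ge1$ there are an integer $M\ge12$ and a $2$-system $z$ in $\cal E_0$ such that $r(z(g))\ge1$ whenever $g$ has at least $M$ entries equal to $1$ and $|g|\le\lambda M$.
\end{lem}

\begin{proof}
Let $a_1,\dots,a_{k_0}\in H$ be as in Proposition~\ref{pro:two}\bla{i}. We put
$$L=12\lambda,\qquad k=k_0(4L)^2,\qquad M=2L(10K_k+1).$$
For a site $p$ let $\omega_{pi}=\cl{2g_i-1}\eta(s_i-p)$ and $\omega_p=\sum_i\omega_{pi}$. The positions $s_i$ of the indices with $g_i>1/2$ are more than $1/2$ apart. So at most one $\omega_{pi}$ is non-zero. Moreover, these functions are Lipschitz for the $\ell^1$-distance, uniformly in $i$. It follows that $\omega_p$ and
$$X_{pq}(a)=\sum_{i<j}\omega_{pi}\omega_{qj}\rho_{ij}(a)\qquad(p-q\ge1/2)$$
are tame for $a\in\cal A$. Hence $X_{pq}(a)\in\cal E_0$ for all $a\in H$. Observe that $\omega_{pi}\omega_{qj}\ne0$ already implies $i<j$.

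For $0\le n\le\lambda M/L$, let $Y^n$ consist of all $X_{pq}(a_\alpha)$ with $p,q\in(nL,(n+1)L)$, completed by zeros to a $k$-system. It involves only indices with positions in this open interval, so the $Y^n$ commute. Let $\mu_n=\cl{2\max\omega_p\omega_q-1}$, the maximum being over the same pairs. If $\mu_n>0$ then $r(Y^n)\ge1/4$. We form the windows of this finite sequence and put
$$z=\Bigl\langle\sum_n\mu_n-10K_k\Bigr\rangle\,Q_k\bigl(W^{0,0},W^{0,10},\dots,W^{0,10(K_k-1)}\bigr).$$
By Lemma~\ref{lem:window} this is a $2$-system in $\cal E_0$, of strength $\ge1$ where $\sum\mu_n\ge10K_k+1$.

Let $g$ be as in the statement, and consider the positions of its entries equal to $1$. They are at least $1$ apart. If $[nL,(n+1)L)$ contains four of them, the sites nearest to the two middle ones show that $\mu_n=1$. The other intervals together contain at most $3(\lambda M/L+1)\le M/2$ of them. Each interval contains at most $L$. Therefore $\sum\mu_n\ge M/(2L)=10K_k+1$.
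\end{proof}

The size of $z$ does not depend on $\lambda$. This allows us to remove the bound on $|g|$.

\begin{pro}\label{pro:system}
There are an integer $M$ and a $4$-system $y$ in $\cal E_0$ such that $r(y(g))\ge1$ whenever $g$ has at least $M$ entries equal to $1$.
\end{pro}

\begin{proof}
Let $K=K_4$, and let $M$ and $z$ be given by Lemma~\ref{lem:dense} for $\lambda=2K$. Let $h^l(g)$ be the configuration with entries $\cl{2g_i-1}$ for $i>l$, and zero for $i\le l$. For $1\le k\le K$ we define
$$(\Theta_kg)_i=\cl{2g_i}\cl{s-(k-1)(M+4)}\cl{k(M+4)-s},\qquad s=s_i(h^0(g)).$$
The maps $h^l$ and $\Theta_k$ do not enlarge supports, and their $i$-th entries are Lipschitz functions of $g_i,g_{i+1},\dots$ only. So a change of $g_j$ affects only the first $j$ entries. It follows that composition with $\Theta_k$ preserves each $\cal M_l$ and $\cal E_l$, and that $z\circ h^l\in\cal E_l$. The supports of $\Theta_1g,\dots,\Theta_Kg$ lie in disjoint intervals.

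Let us define $4$-tuples $y^l(g)$ by
\begin{equation}\label{rec}
y^l(g)=\Bigl(z(h),\ \cl{|h|-K(M+4)}\,Q_4\bigl(y^{l+1}(\Theta_1g),\dots,y^{l+1}(\Theta_Kg)\bigr)\Bigr),
\end{equation}
where $h=h^l(g)$. If $g$ is supported in $[1,n]$, the scalar factor vanishes for $l\ge n$. So this is a definition by descending induction on $l$. The result is independent of $g_1,\dots,g_l$.

By the same induction we prove that $y^l(g)$ is a system, of strength $\ge1$ if $g$ has $M$ entries equal to $1$ at indices $>l$. Suppose that $|h|\ge K(M+4)$. For each $k$, the last two factors in $\Theta_k$ equal $1$ on an interval of length $M+2$. Hence there are at least $M+1$ indices $i>l$ with $h_i>0$ and $(\Theta_kg)_i=1$. At least $M$ of them exceed $l+1$. So the arguments of $Q_4$ are commuting non-degenerate systems.

Thus the second half of \eqref{rec} is always a system, and it has strength $\ge1$ if $|h|\ge K(M+4)+1$. Otherwise $|h|\le\lambda M$, and Lemma~\ref{lem:dense} applies to the first half.

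Let $\cal F_l\subseteq\cal M_l$ consist of the entries of all $y^l\circ\Theta_{k_1}\circ\dots\circ\Theta_{k_p}$, where $p\ge0$. By \eqref{rec} and Lemma~\ref{lem:closure}\bla{i}, the system $y=y^0$ lies in $\cal E_0$.
\end{proof}

We need many commuting systems, each of them determined by an initial part of the configuration. In what follows $L=M+5$, with $M$ from Proposition~\ref{pro:system}.

\begin{pro}\label{pro:windows}
There are an integer $k_*$ and $k_*$-systems $W^{n,x}$ in $\cal E_n$, for all integers $n,x\ge0$, with the following properties.

\smallskip
\bla{i} If $n\le n'$ and $x+10\le x'$, then $W^{n,x}$ and $W^{n',x'}$ commute.

\smallskip
\bla{ii} If $g_i\ge1/2$ for at least $(L+1)(x+n+13)$ indices $i\in(n,a]$, then $W^{n,x}(g)$ is non-degenerate and equal to $W^{n,x}(g|a)$. In particular, it lies on the legs $<a$.
\end{pro}

\begin{proof}
Let $h_i=\cl{4g_i-1}$ and $\sigma^j_b=\sum_{j<i\le b}h_i$. For $j\ge0$, a site $p\in[(j+1)L,(j+3)L]$ and $b>j$, let $\omega^j_{pb}=\cl{2h_b-1}\eta(\sigma^j_b-p)$. For given $j$ and $p$, at most one of these numbers is non-zero. Let $g^{jpb}$ be the configuration supported in $(j,b]$ with entries
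$$g^{jpb}_i=\cl{4g_i}\cl{\tau_i-1}\cl{L-1-\tau_i},\qquad\tau_i=p-jL-\sigma^i_b.$$
Suppose that $\omega^j_{pb}\ne0$. Then $\tau_i$ differs from $\sigma^j_i-jL$ by less than $1/4$. So $g^{jpb}$ is supported in the interval $\{i\mid jL<\sigma^j_i<(j+1)L\}$. These intervals are disjoint for different $j$, because $\sigma_i^j$ is non-increasing in $j$. Moreover, at least $L-5=M$ indices have $h_i>0$ and $\tau_i\in[2,L-2]$, and for them $g_i^{jpb}=1$.

With $y$ from Proposition~\ref{pro:system}, let us put
$$Y^j=\Bigl(\sum_b\omega^j_{pb}\,y(g^{jpb})\Bigr)_p\qquad\mu_j=\Bigl\langle2\max_p\sum_b\omega^j_{pb}-1\Bigr\rangle.$$
The $Y^j$ are commuting systems of size $k_*=4(8L+1)$, and $r(Y^j)\ge1/4$ where $\mu_j>0$. A change of $g_l$ affects only the first $l$ entries of $g^{jpb}$, with a Lipschitz constant independent of $b$. So the above formula takes tame fields to tame fields, and it is contractive in $y$. Hence $Y^j$ and $\mu_j$ lie in $\cal E_j$. Let $W^{n,x}$ be the windows of this sequence. Lemma~\ref{lem:window} gives \bla{i}.

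Let us prove that they lie in $\cal E_n$. Let $\cal F_n$ be the set of fields \eqref{gamma} for which the support of $\chi$ has diameter at most $4$. By \eqref{car}, $\cal F_n\subseteq\cal M_n$. Separating the index $n$ gives
$$\Gamma^n_\alpha[\chi]=\sqrt{\mu_n}\chi(\mu_n)x_{n\alpha}^\flat+\Gamma^{n+1}_\alpha[\Psi],\qquad\Psi(s)=\chi(\mu_n+s)\exp\bigl(i\pi\theta(s)P(x_{n\alpha})\bigr).$$
The function $\Psi$ is continuous and compactly supported. Its values lie in a commutative subalgebra of $\cal E_n$ which commutes with all later $Y^j$.

Let $\Psi'$ be the piecewise linear interpolation of $\Psi$, on a grid of mesh at most $1/2$. Then $\Gamma^{n+1}_\alpha[\Psi']$ is a finite $\cal E_n$-linear combination of elements of $\cal F_{n+1}$. Fix $g$ and an irreducible representation of the algebra generated by $P(x_{n\alpha})(g)$ and the later $Y^j(g)$. There $\Psi-\Psi'$ is a scalar function whose support has diameter at most $5$. By \eqref{car}, $\Gamma_\alpha^{n+1}[\Psi-\Psi']$ tends to zero uniformly with the mesh. So Lemma~\ref{lem:closure}\bla{i} applies.

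It remains to prove \bla{ii}. From the given indices, which all have $h_i=1$, let us discard the first $(n+1)L$ and the last $2L+1$. At least $(L+1)(x+10)$ remain. For a remaining index $b$, the number $\sigma^j_b-(j+1)L$ is non-negative at $j=n$, and decreases with $j$ by steps from $[L,L+1]$. Hence for some $j\ge n$ it belongs to $[0,L+1)$. For this $j$,
$$\mu_j=1\qquad\sigma^j_a\ge(j+3)L+1.$$
Each $j$ arises from at most $L+1$ indices $b$. So we obtain at least $x+10$ values of $j$. Let $j_0$ be the largest.

For $n\le j\le j_0$ we have $\sigma_a^j\ge(j+3)L+1$, so $\omega^j_{pb}=0$ for all $b\ge a$. Therefore $Y^j$ and $\mu_j$ take the same values at $g$ and $g|a$. For both configurations $m_{j_0}\ge x+10$, and the terms with $j>j_0$ do not contribute to $W^{n,x}$. Together with Lemma~\ref{lem:window}, this proves \bla{ii}.
\end{proof}

\section{Construction Of Frames}

We are going to construct a matrix of the form $f=\sum C_a\rho_{0a}(u)$, where the $C_a$ are columns of a fixed size with mutually orthogonal ranges.

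Let $T_0=0$ and $T_k=2^kT$ for $k\ge1$, where $T\ge2$ is an integer. The sites of {\it generation} $k\ge0$ are those in $[T_k,T_{k+1}+1]$. We number them $p_{k1}<\dots<p_{kJ_k}$, and order the pairs $(k,s)$ lexicographically.

For $k\ge1$ we apply Lemma~\ref{lem:switch} to $A=D_{k_*}$, with $J=J_k$ and with $\alpha$ running over $\cal I^{k-1}$. It requires $R_k\le C'(k+\log T)^2$ tensor factors, where $C'$ is independent of $k$ and $T$. Let $x_k=10(R_1+\dots+R_{k-1})$. We fix $T$ so large that
\begin{equation}\label{growth}
T_k-1\ge(L+1)(x_{k+1}+k+3)\qquad\text{for all }k\ge1.
\end{equation}
The {\it windows of generation} $k$ are $W^{k,x_k+10i}$, where $0\le i<R_k$. By Proposition~\ref{pro:windows}\bla{i}, all windows of all generations commute.

For a configuration $g$ let us put
$$\varsigma^k_a=\sum_{k<i\le a}\cl{4g_i-2}\qquad y_{ks}=\sum_{a>k}\cl{4g_a-3}\,\eta(\varsigma^k_a-p_{ks}).$$
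The positions $\varsigma^k_a$ of the indices $a>k$ with $g_a>3/4$ are at least $1$ apart. So the last sum has at most one non-zero term. If there is one, we say that $(k,s)$ {\it holds} the corresponding index $a$, and we put $U_{ks}=\rho_{0a}(u)$. Otherwise $U_{ks}=0$. We have $y_{ks}\in\cal E_k$, and the entries of $y_{ks}U_{ks}$ are tame elements of $\cal L_k$.

If $(k,s)$ holds $a$, then $\varsigma_a^j>T_j-1$ for $1\le j\le k$. So \eqref{growth} and Proposition~\ref{pro:windows}\bla{ii} give:

\smallskip
$(*)$ {\it If $(k,s)$ holds $a$, then the windows of generations $1,\dots,k$ are non-degenerate, lie on the legs $<a$, and have the same values at $g$ and $g|a$.}

\smallskip
For $k\ge1$, let us evaluate the lifts of the elements from Lemma~\ref{lem:switch} on the windows of generation $k$ and on the numbers $y_{ks}$. We obtain fields
$$e_{k\beta},\ c_k,\ M_{ks},\ Z_{ks\alpha}\in\cal E_k.$$
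In generation $0$ we use scalars. Let $\xi_s=\max(0,y_{01},\dots,y_{0s})$ and $c_0=(1-\xi_{J_0})^{1/2}$.

Now we define columns $C_{ks}$ of size $J_0+2$. The column $C_{0s}$ has $(\xi_s-\xi_{s-1})^{1/2}$ in the place $s$, and zeros elsewhere. For $k\ge1$, the first $J_0$ entries of $C_{ks}$ vanish, and the last two are
\begin{equation}\label{columns}
c_0\cdots c_{k-1}M_{ks}\qquad\quad c_0\cdots c_{k-1}\sum_{\alpha\in\cal I^{k-1}}e_{1\alpha_1}\cdots e_{k-1,\alpha_{k-1}}Z_{ks\alpha}.
\end{equation}
Finally, let
$$f=\sum_{k,s}C_{ks}U_{ks},$$
where every entry of $C_{ks}$ multiplies the matrix $U_{ks}$. This is a $(J_0+2)d\times d$ matrix. The sum is finite at every configuration.

\begin{pro}\label{pro:frame}
The matrix $f$ satisfies the assumptions of Lemma~\ref{lem:frame}.
\end{pro}

\begin{proof}
The covariance holds because each $U_{ks}$ is covariant and the $C_{ks}$ do not involve the leg $0$.

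Let us compute $f^*f$ at a configuration $g$. Let $k_0$ be the last generation which holds an index. If there is none, then $f(g)=0$. By $(*)$, the relations of Lemma~\ref{lem:switch} hold in generations $1,\dots,k_0$. In generations up to $k_0$ we have $C_{ks}=0$ unless $(k,s)$ holds an index.

Distinct columns of these generations have orthogonal ranges. This is clear if one of them belongs to generation $0$. Within a generation it follows from Lemma~\ref{lem:switch}\bla{ii}. For $1\le k<k'$, every term of $C_{ks}^*C_{k's'}$ has $M_{ks}c_k=0$ or $Z_{ks\alpha}^*c_ke_{k\beta}=0$ as its factor from generation $k$. The same relations give
\begin{equation}\label{tele}
\sum_sC_{ks}^*C_{ks}=c_0^2\cdots c_{k-1}^2(1-c_k^2).
\end{equation}
Let $n$ lie beyond the support of $g$. If $(k,s)$ holds $a$, then $C_{ks}$ lies on the legs $<a$, so its entries commute with those of the unitary $\rho_{an}(u)$. By \eqref{cocycle} and \eqref{tele},
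\begin{equation}\label{norm}
f^*f=\rho_{0n}(u)^*\bigl(1-c_0^2\cdots c_{k_0}^2\bigr)\rho_{0n}(u).
\end{equation}

Let us verify \eqref{adapted}. Suppose that $g_a=1$, and let $k$ be the least number with $\varsigma^k_a\le T_{k+1}+1$. Since $\varsigma_a^k$ decreases with $k$ by steps at most $1$, we have $\varsigma_a^k\ge T_k$, and $a>k$. So some site $p_{ks}$ is within $1/8$ of $\varsigma^k_a$. It holds $a$, and $y_{ks}=1$. Then $c_k=0$, and \eqref{norm} gives $f^*f=I$.

All columns after $(k,s)$ vanish, both at $g$ and at $g|a$. An index $b>a$ with $g_b>3/4$ satisfies $\varsigma^j_b\ge\varsigma^j_a+1$ for $j\le k$. By the choice of $k$ and $s$, no pair up to $(k,s)$ can hold $b$. Hence the numbers $y_{js'}$ with $(j,s')\le(k,s)$ have the same values at $g$ and $g|a$. By $(*)$ and Lemma~\ref{lem:switch}\bla{iii}, $f(g)=f(g|a)$.

It remains to approximate $f$ by tame matrices. For $k\ge1$ and $\alpha\in\cal I^{k-1}$ let us consider the tails, defined at each configuration by the terminating recursions
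\begin{align*}
f^k&=\sum_sM_{ks}U_{ks}+c_kf^{k+1}\\
f^k_\alpha&=\sum_sZ_{ks\alpha}U_{ks}+c_k\sum_{\beta\in\cal I}e_{k\beta}f^{k+1}_{\alpha\beta}.
\end{align*}
The last two blocks of $f$ are $c_0f^1$ and $c_0f^1_\emptyset$. The computation leading to \eqref{norm}, started from generation $k$, shows that the tails are contractions. So their entries belong to $\cal L_k$.

Where $y_{ks}>0$, the relations of Lemma~\ref{lem:switch} hold, and by continuity $M_{ks}$ tends to zero uniformly with $y_{ks}$. Therefore $M_{ks}U_{ks}$ is the uniform limit of
$$M_{ks}\max(y_{ks},\delta)^{-1}\,(y_{ks}U_{ks})$$
as $\delta\to0$. Its entries are thus limits of tame elements of $\cal L_k$. The same applies to $Z_{ks\alpha}U_{ks}$ and $C_{0s}U_{0s}$. Lemma~\ref{lem:closure}\bla{ii} completes the proof.
\end{proof}

\begin{thm}\label{thm:main}
Let $H$ be the C*-algebra of a compact quantum group, and assume that $H$ has no characters. Then the action $F$ on $B$ is free, and $\Phi\colon B\to B\circledast H$ is an equivariant unital *-homomorphism. In particular, $H$ does not have the Borsuk-Ulam property.
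\end{thm}

\begin{proof}
By Proposition~\ref{pro:frame} and Lemma~\ref{lem:frame}, the algebra $B$ contains a $u$-frame for every $u$. So the action is free. The rest is Proposition~\ref{pro:join}.
\end{proof}

\section{Concluding Examples \& Remarks}

\subsection{Coamenability}
The Hopf algebra $\cal A$ has a universal completion $H_u$ and a reduced completion $H_r$. The group is coamenable if the canonical map $H_u\to H_r$ is an isomorphism. According to \cite{bmt}, this happens if and only if $H_r$ has a character. So Theorem~\ref{thm:main} applies to the reduced form of every non-coamenable compact quantum group.

The {\it classical part} of $G$ is the group of all unital *-homomorphisms $\cal A\to\mathbb C$.

\begin{thm}\label{thm:amen}
Let $G$ be a compact quantum group whose classical part contains a non-trivial element of finite order. Then $H_r$ has the Borsuk-Ulam property if and only if $G$ is coamenable. This applies to every compact matrix quantum group with a non-trivial classical part.
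\end{thm}

\begin{proof}
If $G$ is not coamenable, we apply Theorem~\ref{thm:main}. Otherwise the given element extends to a character of $H_r=H_u$, and the property holds by the theorem of \cite{dhn} quoted in the introduction. The classical part of a compact matrix quantum group is a closed subgroup of some $\mathrm U(n)$, and every non-trivial compact Lie group has torsion.
\end{proof}

\subsection{Free Quantum Groups}
For $N\ge2$, the groups $O_N^+$, $U_N^+$ and $S_N^+$ have the non-trivial classical parts $\mathrm O(N)$, $\mathrm U(N)$ and $S_N$. The only coamenable ones are $O_2^+$, $S_2^+$, $S_3^+$ and $S_4^+$ \cite{b1,b2}. Hence the reduced forms of these four have the Borsuk-Ulam property, and the reduced forms of all the others do not.

\subsection{Duals of Discrete Groups}
For every non-amenable discrete group $\Lambda$ the property fails for $C^*_r(\Lambda)$. This includes the free groups, although for them $B=H$ is not a counterexample \cite{dhn}. The full algebra $C^*(\mathbb F_n)$ has characters of order two, and so it has the property. Thus the answer is not determined by the Hopf algebra $\cal A$. Theorem~\ref{thm:amen} also shows that an arbitrary discrete group $\Lambda$ is amenable if and only if $C^*_r(\Lambda\times\mathbb Z/2)$ has the Borsuk-Ulam property.

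\subsection{Remarks}
The frames which we have constructed have $(J_0+2)\dim u$ rows, and $J_0$ depends only on $H$. If $H$ is separable, then $B$ can be replaced by a separable algebra. Indeed, let us start from countably many elements of $\cal B$ which approximate the entries of frames of all irreducible representations. We close this set under the *-algebra operations, and under taking slices of $F$ and of $\Phi_s$ for rational $s$. The proof of Proposition~\ref{pro:join} applies to the resulting algebra, and its closure contains the frames.

The absence of characters of $H$ was used only once, for choosing the elements $a_\alpha$ in Lemma~\ref{lem:dense}. Quantum groups which have characters, but no non-trivial character of finite order, are not covered by this construction.

\begin{thebibliography}{99}
\bibitem{b1} Banica T: {\it Le groupe quantique compact libre $U(n)$}, Commun Math Phys {\bf 190} 143--172 (1997)
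\bibitem{b2} Banica T: {\it Symmetries of a Generic Coaction}, Math Ann {\bf 314} 763--780 (1999)
\bibitem{bdh} Baum P F, D\k{a}browski L, Hajac P M: {\it Noncommutative Borsuk-Ulam-Type Conjectures}, Banach Center Publ {\bf 106} (2015), arXiv:1502.05756
\bibitem{bmt} B\'edos E, Murphy G J, Tuset L: {\it Co-amenability of Compact Quantum Groups}, J Geom Phys {\bf 40} 130--153 (2001)
\bibitem{cd} Chirvasitu A, D\k{a}browski A: {\it Nullhomotopic Equivariant Shifts and Borsuk-Ulam-Compatible Compact Abelian Groups}, Preprint, arXiv:2610.10111 (2026)
\bibitem{cp} Chirvasitu A, Passer B: {\it Invariants in Noncommutative Dynamics}, J Funct Anal {\bf 277} (2019), arXiv:1804.01434
\bibitem{dhn} D\k{a}browski L, Hajac P M, Neshveyev S: {\it Noncommutative Borsuk-Ulam-Type Conjectures Revisited}, J Noncommut Geom, doi:10.4171/jncg/352, arXiv:1611.04130
\bibitem{dt} Dadarlat M, Toms A S: {\it $\cal Z$-Stability and Infinite Tensor Powers of C*-Algebras}, Adv Math {\bf 220} 341--366 (2009)
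\bibitem{d} {\DJ}ur{\dj}evi\'c M: {\it General Frame Structures on Quantum Principal Bundles}, Preprint, arXiv (May 1996)
\bibitem{jw} Jordan P, Wigner E: {\it \"Uber das Paulische \"Aquivalenzverbot}, Z Phys {\bf 47} 631--651 (1928)
\bibitem{kr1} Kirchberg E, R{\o}rdam M: {\it Central Sequence C*-Algebras and Tensorial Absorption of the Jiang-Su Algebra}, J Reine Angew Math {\bf 695} 175--214 (2014)
\bibitem{kr2} Kirchberg E, R{\o}rdam M: {\it When Central Sequence C*-Algebras Have Characters}, Internat J Math {\bf 26} 1550049 (2015)
\bibitem{oa} OpenAI: {\it The Kirchberg-R{\o}rdam Character Criterion}, Preprint, github.com/openai/math (2026)
\bibitem{p} Passer B: {\it Free Actions on C*-Algebra Suspensions and Joins by Finite Cyclic Groups}, Indiana Univ Math J {\bf 67} 187--203 (2018)
\bibitem{w} Woronowicz S L: {\it Compact Quantum Groups}, Sym\'etries quantiques (Les Houches 1995) 845--884, North-Holland (1998)
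\end{thebibliography}
\end{document}
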